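\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\EE{\operatorname{E}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Tran{\operatorname{Tran}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Int{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\oG{\overline G}
\newcommand\oT{\overline T}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Normalizer of $\mathrm E_7$: an elementary proof]
{Normalizer of the Chevalley group of type $\mathrm E_7$:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chevalley groups, elementary subgroups, normalizer,
transporter, microweight representation, Gaussian elimination}

\begin{abstract}
Luzgarev and Vavilov proved that, over every commutative ring $R$,
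the normalizers of $E(\mathrm E_7,R)$ and $G(\mathrm E_7,R)$ in
$\mathrm{GL}(56,R)$, the transporter of the first group into the
second, and the stabilizer of a certain system of 133 quadrics are
all equal to the extended Chevalley group. We give a short elementary
proof. Over a local ring, a matrix from any of these sets satisfies
one and the same bilinear condition, and this condition suffices to
diagonalize it by root unipotents. The proof needs no classification
of maximal subgroups, automorphisms or invariant forms, and no
smoothness argument. It treats all characteristics alike.
\end{abstract}

\maketitle

Over a local ring, the simplest way to show that a matrix lies in a
classical group is often to reduce it to diagonal form by elementary
transformations from that group. We show that the normalizer of the
Chevalley group of type $\EE_7$ in its 56-dimensional representation
can be computed in just this way.

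\section{Introduction}

Let $R$ be a commutative ring with 1. We regard the elementary, the
simply connected, and the extended Chevalley groups
$$
E(\EE_7,R)\le G(\EE_7,R)\le\oG(\EE_7,R)
$$
as subgroups of $\GL(56,R)$, and abbreviate them to $E(R)$, $G(R)$,
$\oG(R)$. Let $I$ be the ideal generated by the 133 quadratic forms
of \cite[\S4]{LV}, which are recalled in \S\ref{sec:quadrics}. Write
$G_I(R)$ for the set of $g\in\GL(56,R)$ such that $q(gx)\in I$ for
all $q\in I$, the polynomials having coefficients in $R$.

The three theorems below are due to Alexander Luzgarev and Nikolai
Vavilov \cite{LV}, and we keep their numbering. Our contribution is
the proofs.

\begin{theorem}\label{thm:quadrics}
For every commutative ring $R$ one has $G_I(R)=\oG(\EE_7,R)$. Thus
$G_I$ and $\oG(\EE_7,-)$ are the same affine group scheme over $\Int$.
\end{theorem}

The second theorem concerns the invariant symplectic form $h$ and the
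invariant four-linear form $f$. The group $G_{(f,h)}(R)$ of their
isometries and its extended version $\oG_{(f,h)}(R)$ are defined in
\S\ref{sec:four}.

\begin{theorem}\label{thm:forms}
For every commutative ring $R$ one has $G_{(f,h)}(R)=G(\EE_7,R)$ and
$\oG_{(f,h)}(R)=\oG(\EE_7,R)$.
\end{theorem}

For subgroups $A,B\le\GL(56,R)$, let $N(A)$ be the normalizer of $A$
in $\GL(56,R)$, and let $\Tran(A,B)$ be the set of all
$g\in\GL(56,R)$ with $g^{-1}Ag\le B$. The main theorem is as follows.

\begin{theorem}\label{thm:main}
For every commutative ring $R$,
$$
N(E(\EE_7,R))=N(G(\EE_7,R))=\Tran(E(\EE_7,R),G(\EE_7,R))=G_I(R).
$$
\end{theorem}

In \cite{LV}, Theorems~\ref{thm:quadrics} and~\ref{thm:forms} are
first proved over algebraically closed fields, using Seitz's
classification of maximal subgroups \cite{Seitz}. The Lie algebras of
the stabilizers are then bounded in dimension, and a criterion of
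Waterhouse \cite{Waterhouse} gives the results over $\Int$. To reach
the transporter, one further needs Luzgarev's determination of all
$E(R)$-invariant four-linear forms \cite{Luzgarev}. The same method was
used for $\EE_6$ in \cite{VL}, and more recently for exterior powers by
Lubkov and Nekrasov \cite{LN}.

Some later results come close. Garibaldi, Petersson and Racine
\cite{GPR} realize $G(\EE_7,-)$ over any ring by automorphisms of a
Freudenthal triple system. Lubkov and Stepanov \cite{LS} identify
abstract transporters with scheme-theoretic ones for some classes of
rings, such as algebras over infinite fields. Bunina's description of
all automorphisms of Chevalley groups \cite{Bunina} gives another
approach to the two normalizers. It is a much deeper result, however,
and an element of the transporter is not known in advance to induce an
automorphism.

Our proof uses none of these results. Write $u\perp v$ if the polar
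forms of all 133 quadrics vanish on $(u,v)$, and consider the matrices
that preserve this relation on the $E(\Int)$-translates of pairs of
equal or adjacent weight vectors. There are two steps.
\begin{itemize}
\item Over a local ring, Gaussian elimination puts every such matrix
in $\oG(R)$. This already gives Theorem~\ref{thm:quadrics}.
\item Every matrix conjugating the unipotents $x_\alpha(1)$ into
$\oG(R)$ is such a matrix. This takes a few lines with five roots
forming a subsystem of type $\operatorname{A}_5$, and gives
Theorem~\ref{thm:main}.
\end{itemize}
Theorem~\ref{thm:forms} is no longer needed for the main theorem, and
becomes a corollary. The only results we quote, apart from basic
properties of roots and Chevalley bases, are the three classical facts
(A)--(C) of \S\ref{sec:group}.

Several ingredients are old. Describing the quadrics through the Lie
algebra goes back to Freudenthal \cite{Freudenthal}, and recovering a
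group from an adjacency relation goes back to Chow \cite{Chow}.
Clearing one column is the first step of the Chevalley--Matsumoto
decomposition \cite{Matsumoto}. Cohen, Murray and Taylor \cite{CMT}
developed row reduction for matrices already known to lie in a group
of Lie type. Products of two root unipotents at angle $\pi/3$ are
familiar from the $\operatorname{A}_2$-proof of Vavilov and
Gavrilovich \cite{VG}. To our knowledge, the two steps above are new.

In \S\ref{sec:group} we fix notation, and in \S\ref{sec:quadrics} we
construct the quadrics and check their invariance. The elimination is
carried out in \S\ref{sec:local}. Theorems~\ref{thm:quadrics}
and~\ref{thm:main} are proved in \S\ref{sec:proof1}
and~\S\ref{sec:proof3}, and Theorem~\ref{thm:forms} is deduced in
\S\ref{sec:four}.

\section{Extended Chevalley group of type $\EE_7$}\label{sec:group}

For the material of this section see \cite{Bourbaki,Matsumoto,VP}. Let
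$\delta$ be the maximal root of $\EE_8$, and let $\Phi=\EE_7$ consist
of the roots orthogonal to $\delta$. Fundamental roots $\alpha_i$ are
numbered as in \cite{Bourbaki}, and $(\alpha,\alpha)=2$ for all roots.
The Weyl group $W$ of $\Phi$ is the full automorphism group of $\Phi$.

Let $\Lambda=W\varpi_7=-\Lambda$ be the set of 56 weights. These are
all the vectors of square length $3/2$ in the weight lattice of
$\Phi$, and the vectors $\hat\lambda=\lambda+\delta/2$, where
$\lambda\in\Lambda$, are the roots of $\EE_8$ having inner product 1
with $\delta$. For $\lambda\in\Lambda$ and $\alpha\in\Phi$ we have
$(\lambda,\alpha)\in\{0,\pm1\}$, and $\lambda+\alpha\in\Lambda$ exactly
when $(\lambda,\alpha)=-1$. The roots of $\Phi$ orthogonal to $\lambda$
form a subsystem $\EE_6$.

Two weights are \emph{adjacent} if their difference is a root. The
group $W$ is transitive on ordered pairs of adjacent weights. The
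distance in the resulting graph is
\begin{equation}\label{eq:distance}
d(\lambda,\mu)=\tfrac32-(\lambda,\mu),
\end{equation}
and there are $1,27,27,1$ weights at distance $0,1,2,3$ from a given
one. The set $\Omega(\alpha)=\{\lambda\in\Lambda\mid(\lambda,\alpha)=1\}$
splits into six pairs $\{\lambda,\lambda^*\}$, where
$\lambda^*=\alpha-\lambda$. Weights from different pairs are adjacent.

Inside the Chevalley algebra of type $\EE_8$ over $R$, let $V$ be the
free module with base $v^\lambda=e_{\hat\lambda}$, $\lambda\in\Lambda$.
The coordinates of $w\in V$ are denoted by $w_\lambda$. Let $L$ be the
span of the elements $e_\alpha$ and $H_\alpha=[e_\alpha,e_{-\alpha}]$,
$\alpha\in\Phi$. It acts on $V$ by
$$
H_\alpha v^\lambda=(\lambda,\alpha)v^\lambda,\qquad
e_\alpha v^\lambda=
\begin{cases}
\pm v^{\lambda+\alpha},&\text{if }(\lambda,\alpha)=-1,\\
0,&\text{otherwise},
\end{cases}
$$
the sign being the structure constant $N_{\alpha,\hat\lambda}$. It
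follows that, as operators on $V$,
\begin{equation}\label{eq:zero}
e_\alpha e_\beta=0\quad\text{if }(\alpha,\beta)>0.
\end{equation}
Let $V_k(\lambda)$ be the span of the $v^\mu$ with
$d(\lambda,\mu)\le k$. Then $LV_k(\lambda)=V_{k+1}(\lambda)$ for all
$k\ge0$.

The formula $[u,v]=h(u,v)e_\delta$ defines a unimodular alternating
form $h$ on $V$. One has $h(v^\lambda,v^{-\lambda})=\pm1$, and $h$
vanishes on all other pairs of base vectors. It is invariant under
$G(R)$, and $h(zu,v)+h(u,zv)=0$ for $z\in L$.

The group $E(R)$ is generated by the unipotents
$x_\alpha(\xi)=1+\xi e_\alpha$, where $\alpha\in\Phi$, $\xi\in R$, and
it normalizes $L$. The group $E(\Int)$ acts on $V$ through its image
in $E(R)$. Each element of $W$ is induced by a signed permutation
matrix from $E(\Int)$.

The split maximal torus of $G(\EE_8,R)$ acts on $V$ as the group
$\oT(R)$ of all matrices $\diag(t_\lambda)$ with
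$$
t_\lambda=c\,\chi(\lambda-\varpi_7),\qquad c\in R^*,\quad
\chi\in\operatorname{Hom}(\Int\Phi,R^*).
$$
It normalizes $E(R)$ and $G(R)$, and by definition
$\oG(R)=G(R)\oT(R)$. Each element of $\oG(R)$ is the product of an
element of $G(R)$ and a toral element $h_{\alpha_8}(\eta)$,
$\eta\in R^*$, and the latter multiplies $h$ by $\eta$.

We use the following classical facts.
\begin{itemize}
\item[(A)] $G$ and $\oG$ are closed subschemes of $\GL_{56}$. (For $G$
this is part of the construction. For $\oG$ it follows because
$g\in\oG(R)$ means that $g$ multiplies $h$ by some unit $\eta$ and
$gh_{\alpha_8}(\eta)^{-1}\in G(R)$.) Hence $g\in\GL(56,R)$ lies in
$\oG(R)$ as soon as its image lies in $\oG(R_{\mathfrak m})$ for every
maximal ideal $\mathfrak m$.
\item[(B)] If $R$ is local, then $G(R)=E(R)$, see \cite{Abe,Matsumoto}.
\item[(C)] For every commutative ring $R$ the subgroup $E(R)$ is normal
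in $G(R)$, see \cite{Taddei}.
\end{itemize}
Fact (C) serves only for the inclusion $\oG(R)\le N(E(R))$, which is
quoted as known in \cite{LV} as well.

\section{The system of quadrics}\label{sec:quadrics}

For $z\in L$ the form $b_z(u,v)=h(zu,v)$ is symmetric, and
$b_z(v^\lambda,v^\lambda)=0$ since $zv^\lambda\in V_1(\lambda)$.
Therefore $b_z$ is the polar form of the quadratic form
$$
q_z(x)=\sum_{\{\lambda,\mu\}}b_z(v^\lambda,v^\mu)x_\lambda x_\mu,
$$
the sum being over unordered pairs of distinct weights. Note that
$2q_z(x)=h(zx,x)$ and $q_z(v^\lambda)=0$. Put $I_2=\{q_z\mid z\in L\}$.

The ideal $I$ of \cite{LV} is generated by the 126 forms
$$
f_{\rho,\rho^*}=x_\rho x_{\rho^*}-\sum
N_{\hat\rho,-\hat\lambda}N_{\hat\rho^*,-\hat\lambda^*}
x_\lambda x_{\lambda^*},
$$
one for each $\alpha\in\Phi$, and by the 7 forms
$$
g_\alpha=\sum_{\lambda\in\Omega(\alpha)}
h(v^\lambda,v^{-\lambda})x_\lambda x_{-\lambda},
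\qquad\alpha=\alpha_1,\dots,\alpha_7.
$$
In the first formula $\{\rho,\rho^*\}$ is a chosen pair in
$\Omega(\alpha)$, and the sum runs over the other five pairs. The next
lemma only serves to match these signs with ours.

\begin{lemma}\label{lem:signs}
One has $q_{H_\alpha}=g_\alpha$ and
$q_{e_{-\alpha}}=\pm f_{\rho,\rho^*}$. Thus $I$ is generated by $I_2$,
which is its homogeneous component of degree $2$.
\end{lemma}

\begin{proof}
The first equality is immediate. Put $b=b_{e_{-\alpha}}$. Then
$q_{e_{-\alpha}}=\sum c_\lambda x_\lambda x_{\lambda^*}$, summed over
the six pairs in $\Omega(\alpha)$, where
$c_\lambda=b(v^\lambda,v^{\lambda^*})=\pm1$. For
$\lambda\ne\rho,\rho^*$ the root $\gamma=\rho-\lambda=\lambda^*-\rho^*$
is orthogonal to $\alpha$. So $e_\gamma$ commutes with $e_{-\alpha}$,
and
$$
0=b(e_\gamma v^\lambda,v^{\rho^*})+b(v^\lambda,e_\gamma v^{\rho^*})
=N_{\gamma,\hat\lambda}c_\rho+N_{\gamma,\hat\rho^*}c_\lambda.
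$$
The usual symmetries of the structure constants give
$N_{\gamma,\hat\lambda}=N_{\hat\lambda,-\hat\rho}
=N_{\hat\rho,-\hat\lambda}$ and
$N_{\gamma,\hat\rho^*}=N_{\hat\rho^*,-\hat\lambda^*}$. Hence
$q_{e_{-\alpha}}=c_\rho f_{\rho,\rho^*}$.
\end{proof}

We write $u\perp v$ if $b_z(u,v)=0$ for all $z\in L$, that is, if
$h(Lu,v)=0$. This relation is symmetric, and
$u^\perp=\{v\in V\mid u\perp v\}$ is a submodule. Since $V_1(\lambda)$
contains exactly one vector from each pair $v^\mu,v^{-\mu}$, we have
\begin{equation}\label{eq:perp}
(v^\lambda)^\perp=V_1(\lambda)=Lv^\lambda.
\end{equation}

\begin{lemma}\label{lem:invariance}
One has $\oG(R)\subseteq G_I(R)$. If $g\in G_I(R)$ and $u\perp v$, then
$gu\perp gv$.
\end{lemma}

\begin{proof}
The condition $g\in G_I(R)$ says that $q\circ g\in I_2$ for all
$q\in I_2$. Passing to polar forms gives the second claim. The condition
is stable under products and can be checked in the localizations of
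$R$. So by (B) it suffices to check it for $\oT(R)$ and for root
unipotents.

An element of $\oT(R)$ multiplies $x_\lambda x_\mu$ by a unit that
depends only on $\lambda+\mu$, so it rescales each $q_{e_\alpha}$ and
each $q_{H_\alpha}$. For $y=x_\gamma(\xi)$ we may assume that
$R=\Int[\xi]$. Then $h(zyx,yx)=h(y^{-1}zyx,x)$, and cancelling 2 we get
$q_z\circ y=q_{y^{-1}zy}\in I_2$.
\end{proof}

\section{The case of a local ring}\label{sec:local}

In this section $R$ is local. We study the matrices $g\in\GL(56,R)$
such that
\begin{equation}\label{eq:star}\tag{$*$}
gyv^\lambda\perp gyv^\mu\quad
\text{whenever $y\in E(\Int)$ and $d(\lambda,\mu)\le1$.}
\end{equation}
By \eqref{eq:perp} and Lemma~\ref{lem:invariance}, all elements of
$G_I(R)$ satisfy \eqref{eq:star}, and \eqref{eq:star} is preserved when
$g$ is multiplied on the left by an element of $E(R)$. The first lemma
shows how to clear one column.

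\begin{lemma}\label{lem:column}
Let $w$ be a column of a matrix satisfying \eqref{eq:star}, and let
$w_\nu\in R^*$. Then $yw=w_\nu v^\nu$ for some product $y$ of
unipotents $x_{\kappa-\nu}(\xi_\kappa)$, where $\kappa$ is adjacent to
$\nu$ and $w_\kappa\ne0$. In particular, $w^\perp=Lw$.
\end{lemma}

\begin{proof}
Let $\kappa$ be adjacent to $\nu$. Since $(\kappa-\nu,\nu)=-1$, the
operator $e_{\kappa-\nu}$ increases the distance from $\nu$ by one. So,
among the coordinates at distance $\le1$ from $\nu$, the unipotent
$x_{\kappa-\nu}(\xi)$ changes only $w_\kappa$, adding $\pm\xi w_\nu$ to
it. We may therefore assume that $w_\kappa=0$ for all $\kappa$ adjacent
to $\nu$, and have to prove that $w=w_\nu v^\nu$.

By \eqref{eq:star}, the module $w^\perp$ contains 28 columns of an
invertible matrix. Their orthogonal complement $P$ with respect to $h$
is free of rank 28 and contains $Lw$. Let $p\colon V\to V_1(\nu)$ be the
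coordinate projection. For $\kappa$ adjacent to $\nu$ we have
$$
p(e_{\kappa-\nu}w)=\pm w_\nu v^\kappa,\qquad
p(H_{\kappa-\nu}w)=-w_\nu v^\nu.
$$
So $p$ maps $P$ onto $V_1(\nu)$. Both modules are free of rank 28, hence
$p$ is injective on $P$. Thus $p(e_\alpha w)=0$ implies $e_\alpha w=0$.

If $(\alpha,\nu)=0$, then $e_\alpha$ kills $v^\nu$ and preserves the
distance from $\nu$, so $p(e_\alpha w)=0$. Therefore $w_\kappa=0$
whenever $(\kappa,\alpha)=-1$. The roots orthogonal to $\nu$ span a
hyperplane, so this applies to every $\kappa\ne\pm\nu$. Finally, take
$\alpha$ with $(\alpha,\nu)=1$. Then
$e_\alpha w=\pm w_{-\nu}v^{\alpha-\nu}$ is killed by $p$, and so
$w_{-\nu}=0$ too.

The last claim follows from \eqref{eq:perp}, since $E(R)$ preserves
$\perp$ and normalizes $L$.
\end{proof}

Call the column $gv^\lambda$ \emph{cleared} if it belongs to
$R^*v^{\lambda'}$ for some weight $\lambda'$. A cleared column forces
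zeros elsewhere in the matrix.

\begin{lemma}\label{lem:distance}
If $g$ satisfies \eqref{eq:star} and $gv^\lambda\in R^*v^{\lambda'}$,
then $gV_k(\lambda)=V_k(\lambda')$ for all $k$.
\end{lemma}

\begin{proof}
Each column of $g$ has an invertible coordinate. So \eqref{eq:star} and
Lemma~\ref{lem:column} give
$gV_1(\mu)\subseteq(gv^\mu)^\perp=Lgv^\mu$ for every $\mu$. Summing over
the $\mu$ with $d(\lambda,\mu)\le k$, we get
$gV_{k+1}(\lambda)\subseteq LgV_k(\lambda)$. By induction,
$gV_k(\lambda)\subseteq V_k(\lambda')$. The induced map
$V/V_k(\lambda)\to V/V_k(\lambda')$ is a surjection of free modules of
equal rank. It is therefore injective, and the inclusion is an equality.
\end{proof}

These zeros allow us to clear a new column without spoiling the old
ones.

\begin{lemma}\label{lem:gauss}
If $R$ is local and $g$ satisfies \eqref{eq:star}, then
$g\in E(R)\oT(R)$.
\end{lemma}

\begin{proof}
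We may replace $g$ by any element of $E(R)g$. Choose one with the
largest number of cleared columns.

\emph{The matrix $g$ is monomial.} Suppose that $w=gv^\mu$ is not
cleared. Since $\sum_\nu(g^{-1})_{\mu\nu}w_\nu=1$, there is a weight
$\nu$ for which both $(g^{-1})_{\mu\nu}$ and $w_\nu$ are units. Let
$gv^\lambda\in R^*v^{\lambda'}$ be any cleared column, and let
$w_\kappa\ne0$. Applying Lemma~\ref{lem:distance} to the vectors
$gv^\mu$ and $g^{-1}v^\nu$, we obtain
$$
d(\kappa,\lambda')\le d(\mu,\lambda)\le d(\nu,\lambda').
$$
By \eqref{eq:distance} this gives $(\kappa-\nu,\lambda')\ge0$. So all
the unipotents $x_{\kappa-\nu}(\xi_\kappa)$ of Lemma~\ref{lem:column}
fix $v^{\lambda'}$. Their product clears $w$ and leaves the cleared
columns unchanged, contrary to the choice of $g$.

\emph{We may assume that $g$ is diagonal.} By Lemma~\ref{lem:distance}
the permutation $\lambda\mapsto\lambda'$ preserves distances, hence
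inner products. It thus extends to an isometry of the span of $\Lambda$.
This isometry permutes the roots, which are the differences of adjacent
weights, and so belongs to $W$. Multiplying $g$ by a suitable signed
permutation matrix from $E(\Int)$, we get $g=\diag(t_\lambda)$.

\emph{The matrix $g$ lies in $\oT(R)$.} Let $\alpha\in\Phi$, and let
$\lambda,\mu\in\Omega(-\alpha)$ be adjacent. Then $v^\lambda\perp v^\mu$
and $e_\alpha v^\lambda\perp e_\alpha v^\mu$. So \eqref{eq:star} with
$y=x_\alpha(1)$ gives
$$
t_{\lambda+\alpha}t_\mu\,b_z(e_\alpha v^\lambda,v^\mu)
+t_\lambda t_{\mu+\alpha}\,b_z(v^\lambda,e_\alpha v^\mu)=0
\quad\text{for all }z\in L.
$$
The same holds with all the $t$'s replaced by 1, because the identity
matrix satisfies \eqref{eq:star}. Hence
$(t_{\lambda+\alpha}t_\mu-t_\lambda t_{\mu+\alpha})v^{\lambda+\alpha}
\perp v^\mu$. But $d(\lambda+\alpha,\mu)=2$, so by \eqref{eq:perp} we
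have $t_{\lambda+\alpha}/t_\lambda=t_{\mu+\alpha}/t_\mu$. The graph
$\Omega(-\alpha)$ is connected, so this ratio depends only on $\alpha$.
Let $\chi$ be the character of $\Int\Phi$ whose values on the
fundamental roots are these ratios. Every weight is reached from
$\varpi_7$ by a chain of weights whose steps subtract fundamental roots.
Therefore $t_\lambda=t_{\varpi_7}\chi(\lambda-\varpi_7)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:quadrics}}\label{sec:proof1}

By Lemma~\ref{lem:invariance} we have $\oG(R)\subseteq G_I(R)$.
Conversely, let $g\in G_I(R)$. For each maximal ideal $\mathfrak m$, the
image of $g$ belongs to $G_I(R_{\mathfrak m})$ and so satisfies
\eqref{eq:star}. By Lemma~\ref{lem:gauss} it lies in
$\oG(R_{\mathfrak m})$. Now (A) gives $g\in\oG(R)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof3}

We prove somewhat more than is needed: it is enough to test the
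unipotents $x_\alpha(1)$, and they may be conjugated into the extended
group. In this form the hypothesis passes to localizations.

\begin{lemma}\label{lem:transporter}
Let $R$ be a commutative ring and $g\in\GL(56,R)$. If
$gx_\alpha(1)g^{-1}\in\oG(R)$ for all $\alpha\in\Phi$, then
$g\in\oG(R)$.
\end{lemma}

\begin{proof}
By (A) we may assume that $R$ is local, and by Lemma~\ref{lem:gauss} it
suffices to verify \eqref{eq:star}. Write $u\approx v$ if $gu\perp gv$.
Since $gE(\Int)g^{-1}\le\oG(R)$, Lemma~\ref{lem:invariance} shows that
the symmetric relation $\approx$ is invariant under $E(\Int)$. As $W$ is
transitive on ordered pairs of adjacent weights, it is enough to find
one such pair $\lambda,\mu$ with $v^\lambda\approx v^\lambda$ and
$v^\lambda\approx v^\mu$.

Invariance under $x_\gamma(1)=1+e_\gamma$ yields the rule
\begin{equation}\label{eq:rule}
u\approx v\ \text{ and }\ e_\gamma v=0
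\quad\Longrightarrow\quad e_\gamma u\approx v.
\end{equation}
We apply it to the roots
$$
(\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_5)
=(\alpha_2,-\alpha_4,\alpha_5,-\alpha_6,\alpha_7),
$$
writing $e_i=e_{\gamma_i}$. Consecutive roots in this list have inner
product 1, and the other pairs are orthogonal. So
$e_ie_{i+1}=e_{i+1}e_i=0$ by \eqref{eq:zero}. Put
$$
\lambda=\tfrac12(\gamma_1+\gamma_3+\gamma_5),\qquad
\mu=-\lambda+\gamma_2+\gamma_4.
$$
Then $(\lambda,\gamma_i)=1$ for all $i$,
$(\lambda,\alpha_1)=(\lambda,\alpha_3)=0$ and $(\lambda,\lambda)=3/2$.
Thus $\lambda\in\Lambda$. It follows that $\mu\in\Lambda$, and $\mu$ is
adjacent to $\lambda$ since $(\lambda,\mu)=1/2$.

Choose a column $w=g^{-1}v^\nu$ of $g^{-1}$ with $w_{-\lambda}\in R^*$.
For $q\in I_2$ and $y\in E(\Int)$ we have
$q(gyw)=q(gyg^{-1}v^\nu)=0$, because $q\circ(gyg^{-1})\in I_2$ vanishes
on the base vectors. Taking $y=1$, $1+e_1$, $1+e_2$ and
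$(1+e_1)(1+e_2)$, we see that $q\circ g$ vanishes at
$$
w,\qquad w+e_1w,\qquad w+e_2w,\qquad w+e_1w+e_2w.
$$
The sum of these four values, with signs $+,-,-,+$, is the value of the
polar form of $q\circ g$ on $(e_1w,e_2w)$. Hence $e_1w\approx e_2w$. Now
apply \eqref{eq:rule} alternately on the left and on the right:
$$
e_3e_1w\approx e_2w,\qquad
e_3e_1w\approx e_4e_2w,\qquad
e_5e_3e_1w\approx e_4e_2w.
$$

We compute both sides of the last relation. If
$e_5e_3e_1v^\kappa\ne0$, then $(\kappa,\gamma_i)=-1$ for $i=1,3,5$. So
$(\kappa,\lambda)=-3/2$, that is, $\kappa=-\lambda$. If
$e_4e_2v^\kappa\ne0$, then
$(\kappa,\lambda)+(\kappa,\mu)=(\kappa,\gamma_2+\gamma_4)=-2$. So one of
the two summands is $-3/2$, and $\kappa$ is $-\lambda$ or $-\mu$. Thus
$$
e_5e_3e_1w=\pm w_{-\lambda}v^\lambda,\qquad
e_4e_2w=\pm w_{-\lambda}v^\mu\pm w_{-\mu}v^\lambda.
$$
As $w_{-\lambda}$ is a unit, $v^\mu+cv^\lambda\approx v^\lambda$ for
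some $c\in R$. Rule \eqref{eq:rule} with $\gamma=\lambda-\mu$ gives
$v^\lambda\approx v^\lambda$, and then also $v^\mu\approx v^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\oT(R)$ normalizes $E(R)$ and $G(R)$, and by (C) so does
$G(R)$. Hence $\oG(R)$ lies in both normalizers. Each normalizer lies in
$\Tran(E(R),G(R))$. If $g$ belongs to this transporter, then
Lemma~\ref{lem:transporter} applied to $g^{-1}$ shows that
$g\in\oG(R)$. So the three sets are equal to $\oG(R)$, which is $G_I(R)$
by Theorem~\ref{thm:quadrics}.
\end{proof}

\section{The invariants of degree 4}\label{sec:four}

Nothing above depends on this section. Following \cite{Lurie,Luzgarev},
define a four-linear form $f$ on $V$ by
$$
f(u,v,w,w')e_\delta=[[[[e_{-\delta},u],v],w],w'].
$$
The group $G_{(f,h)}(R)$ consists of all $g\in\GL(56,R)$ preserving $f$
and $h$. The set $\oG_{(f,h)}(R)$ consists of all $g\in\GL(56,R)$ that
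multiply $h$ by a unit and send $f$ to
$$
\eps f+c_2h(u,v)h(w,w')+c_3h(u,w)h(v,w')+c_4h(u,w')h(v,w)
$$
for some $\eps\in R^*$ and $c_2,c_3,c_4\in R$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The group $G(R)$ acts on the Chevalley algebra of type $\EE_8$ by
automorphisms fixing $e_{\pm\delta}$, while $h_{\alpha_8}(\eta)$
multiplies $h$ by $\eta$ and $f$ by $\eta^2$. Thus
$G(R)\subseteq G_{(f,h)}(R)$ and $\oG(R)\subseteq\oG_{(f,h)}(R)$.

Put $m(u,v)=[[e_{-\delta},u],v]$. Let $K$ be the invariant symmetric
form on the rational Lie algebra of type $\EE_8$ with
$K(e_\delta,e_{-\delta})=1$. By invariance,
$f(u,v,w,w')=K(m(u,v),m(w',w))$. Hence over $\Int$, and so over $R$,
$$
f(u,v,w,w')=f(w',w,v,u)=h([m(w',w),v],u).
$$
The span of the elements $m(w',w)$ is stable under bracketing with $L$,
and contains $m(v^\rho,v^{\rho^*})=\pm e_\alpha$ for
$\rho\in\Omega(\alpha)$. So it contains $L$, and therefore
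$f(u,v,V,V)=0$ implies $u\perp v$.

If $d(\lambda,\mu)\le1$, then $\lambda+\mu$ is neither a root nor zero,
so $m(v^\lambda,v^\mu)=0$ and $f(v^\lambda,v^\mu,V,V)=0$. It follows
that every $g\in G_{(f,h)}(R)$ satisfies \eqref{eq:star} over each
$R_{\mathfrak m}$. By Lemma~\ref{lem:gauss} and (A) we get
$g\in\oG(R)$. Since $g$ preserves $h$, it lies in $G(R)$.

Finally, if $g\in\oG_{(f,h)}(R)$, then the forms $f\circ g$ and
$h\circ g$ are invariant under $E(R)$. Thus
$gE(R)g^{-1}\le G_{(f,h)}(R)=G(R)$, and $g\in\oG(R)$ by
Lemma~\ref{lem:transporter}.
\end{proof}

\end{document}
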